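\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}

\title[Two-phase optimal design for the $p$-Laplacian]{The relaxation of two-phase optimal design problems for the $p$-Laplacian:\\ simple laminates suffice exactly for $4/3\le p\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to distribute two materials governed by the $p$-Laplacian in a bounded open set of $\R^N$, when the cost is an arbitrary weakly continuous functional of the state and the flux. For $p=2$, a classical theorem of Murat and Tartar says that the problem is relaxed by simple laminates. We prove that this theorem holds if and only if $4/3\le p\le 4$. In this range we determine all the weak limits of designs, states and fluxes, in every dimension and for every contrast. The fluxes compatible with a given gradient and a given proportion fill a convex body whose boundary consists of the simple laminates. For each of the remaining exponents we construct a least squares problem with no optimal simple laminate.
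\end{abstract}

\maketitle

\section{Introduction}

A bounded open set $\Om\subset\R^N$, $N\ge2$, is to be filled with two materials which obey a power law with the same exponent $p\in(1,\infty)$ and with constants $0<\alpha<\beta$. If $\om$ is the region occupied by the material $\alpha$, this leads to the control problem
\begin{equation}\label{P}
\left\{\begin{array}{c}
\displaystyle\min_{\om}\ J(\chi_\om,u,\sigma)\\[2mm]
\sigma=\big(\alpha\chi_\om+\beta(1-\chi_\om)\big)|\nabla u|^{p-2}\nabla u,\qquad -\dv\sigma=f\ \hbox{ in }\Om\\[2mm]
u\in W^{1,p}_0(\Om),\qquad \om\subset\Om\hbox{ measurable},\qquad \kappa_1\le|\om|\le\kappa_2 .
\end{array}\right.
\end{equation}
Here $f\in W^{-1,p'}(\Om)$, $0\le\kappa_1\le\kappa_2\le|\Om|$, and $J$ is continuous for the weak convergence (see \eqref{cost}). Examples of such costs are the energy $\pm\langle f,u\rangle$, the distance $\into|u-\bar u|^pdx$ to a target, and the mean flux in a subregion.

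Minimizing sequences of \eqref{P} may oscillate, so that existence fails \cite{Mur}. To relax the problem one has to know which fluxes a fine mixture can produce for a given mean gradient and a given proportion. For $p=2$, Murat and Tartar showed that these fluxes form a ball, and that an optimal design can always be found among the simple laminates, that is, mixtures made of one family of parallel layers (\cite{MuTa}, see also \cite{All}, \cite{Tar}).

For $p\ne2$, Casado-D\'{\i}az, Conca and V\'asquez-Varas \cite{CCV} relaxed the maximization of the energy. That cost only involves the layers orthogonal to the gradient, and a convexity argument is available for every $p$. For general costs the known results are partial. Raitums \cite{Rai} described the weak closure of the states and fluxes, for laws with quadratic energy growth, through an $\mathcal A$-quasiconvex envelope, which he computed on the characteristic cone for isotropic materials. Milton and Serkov \cite{MiSe} bounded the mean flux of a nonlinear composite by Tartar's method of compensated compactness, and found that simple laminates are extremal in many cases but not in all; see also \cite{TaWi}, \cite{PePe}. Pedregal \cite{Ped} addressed the characterization of the weak limits for equations of $p$-Laplacian type. He obtained a necessary condition and a sufficient one which, unlike in the linear case, do not match.

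We solve this characterization problem for
\begin{equation}\label{range}
4/3\le p\le 4 ,
\end{equation}
for all $N$, $\alpha$ and $\beta$. The attainable fluxes fill the convex body bounded by the simple laminates (Theorem \ref{ThLim}). As a consequence every problem \eqref{P} is relaxed by simple laminates, and has an optimal one (Theorem \ref{ThRel}). We also show that \eqref{range} is exactly the range where this is true (Theorem \ref{ThNon}). Its end points are the two cubic laws, in which the flux is cubic in the gradient or the gradient is cubic in the flux.

The upper bound that we use is the compensated compactness bound, as in \cite{MuTa} and \cite{MiSe}, and the construction of oscillating sequences is classical. The new point is that under \eqref{range} every simple laminate attains this bound. This reduces to a nonconvex global minimization problem in $\R^N$, which we solve in Section 3. A winding number argument then shows that there are no other extremal composites. Outside \eqref{range}, we show in Section 5 that a laminate of rank two can deflect the flux more than all the simple ones.

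\section{Setting of the problem. Relaxation and equivalent formulations}

Throughout the paper we write
$$n=p-1,\qquad q=p-2,\qquad a(\xi)=|\xi|^{q}\xi,\qquad a_1=\alpha a,\qquad a_2=\beta a,$$
and $a_\om=\chi_\om a_1+(1-\chi_\om)a_2$. The cost has the form
\begin{equation}\label{cost}
J(\theta,u,\sigma)=\Phi(u,\sigma)+\into\theta\,g(x,u)\,dx ,
\end{equation}
where $\Phi:W^{1,p}_0(\Om)\times L^{p'}(\Om)^N\to\R$ is sequentially weakly continuous, and $g$ is a Carath\'eodory function with $|g(x,s)|\le g_0(x)+C|s|^p$, $g_0\in L^1(\Om)$. We say that a sequence of sets $\om_k$, with states $u_k$ and fluxes $\sigma_k$, \emph{converges} to $(\theta,u,\sigma)$ if
\begin{equation}\label{conv}
\chi_{\om_k}\stackrel{*}{\rightharpoonup}\theta\ \hbox{ in }L^\infty(\Om),\qquad u_k\rightharpoonup u\ \hbox{ in }W^{1,p}_0(\Om),\qquad \sigma_k\rightharpoonup\sigma\ \hbox{ in }L^{p'}(\Om)^N.
\end{equation}
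Every sequence has a convergent subsequence. By Rellich's theorem, $J$ is continuous for this convergence.

We recall the law of a simple laminate with proportion $\theta\in[0,1]$ of the material $\alpha$ and unit normal $\nu$. Given $\xi\in\R^N$, the fields in the layers are
\begin{equation}\label{lam}
\xi_1=\xi+(1-\theta)s\nu,\qquad \xi_2=\xi-\theta s\nu,\qquad \eta_i=a_i(\xi_i),\qquad (\eta_1-\eta_2)\cdot\nu=0 .
\end{equation}
The function $s\mapsto(\eta_1-\eta_2)\cdot\nu$ is strictly increasing from $\R$ onto $\R$. Hence the last equation determines $s$, which depends continuously on $(\theta,\nu,\xi)$. We define
$$a_{\theta,\nu}(\xi)=\theta\eta_1+(1-\theta)\eta_2,\qquad K_\theta(\xi)=\operatorname{conv}\big\{a_{\theta,\nu}(\xi):\ |\nu|=1\big\}.$$
The map $a_{\theta,\nu}$ is the gradient of the strictly convex function $\frac1p\min_s(\theta\alpha|\xi_1|^p+(1-\theta)\beta|\xi_2|^p)$, which lies between $\alpha|\xi|^p/p$ and $\beta|\xi|^p/p$. So the state equation is uniquely solvable when $\theta$ and $\nu$ are measurable functions of $x$.

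The components of $\xi_1,\xi_2$ orthogonal to $\nu$ coincide, and $\xi_1\cdot\nu$, $\xi_2\cdot\nu$, $\xi\cdot\nu$ have the same sign. In particular $\xi_1,\xi_2\neq0$ if $\xi\ne0$, and then
\begin{equation}\label{means}
a_{\theta,\nu}(\xi)=\lambda^+\big(\xi-(\xi\cdot\nu)\nu\big)+\lambda^-(\xi\cdot\nu)\nu ,
\end{equation}
where $\lambda^+\ge\lambda^->0$ are the arithmetic and harmonic means of $\alpha|\xi_1|^q$ and $\beta|\xi_2|^q$ with weights $\theta$ and $1-\theta$.

We now state the main results. They are proved in Sections 4 and 5.

\begin{theorem}\label{ThLim}
Assume \eqref{range}. A triple $(\theta,u,\sigma)\in L^\infty(\Om;[0,1])\times W^{1,p}_0(\Om)\times L^{p'}(\Om)^N$ is the limit \eqref{conv} of a sequence of designs if and only if
\begin{equation}\label{incl}
-\dv\sigma=f\ \hbox{ in }\Om,\qquad \sigma\in K_\theta(\nabla u)\ \hbox{ a.e. in }\Om .
\end{equation}
In that case the sets $\om_k$ can be chosen with $|\om_k|=\into\theta\,dx$.
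\end{theorem}

\begin{rem}\rm
For $p=2$, \eqref{means} shows that $K_\theta(\xi)$ is the ball of \cite{MuTa}, with diameter $[\lambda^-\xi,\lambda^+\xi]$. For every $p$, taking $\nu$ parallel to $\xi$ gives the point $\big(\theta\alpha^{1/(1-p)}+(1-\theta)\beta^{1/(1-p)}\big)^{1-p}a(\xi)$ of $K_\theta(\xi)$, which is the relaxed law of \cite{CCV}.
\end{rem}

\begin{theorem}\label{ThRel}
Assume \eqref{range}. Then the problem
\begin{equation}\label{RP}
\left\{\begin{array}{c}
\displaystyle\min_{\theta,\nu}\ J(\theta,u,\sigma)\\[2mm]
\sigma=a_{\theta,\nu}(\nabla u),\qquad -\dv\sigma=f\ \hbox{ in }\Om,\qquad u\in W^{1,p}_0(\Om)\\[2mm]
\displaystyle\theta\in L^\infty(\Om;[0,1]),\qquad \nu\in L^\infty(\Om;S^{N-1}),\qquad \kappa_1\le\into\theta\,dx\le\kappa_2
\end{array}\right.
\end{equation}
is a relaxation of \eqref{P}. More precisely:
\begin{enumerate}
\item Problem \eqref{RP} has a solution, and its minimum equals the infimum of \eqref{P}.
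\item Each triple $(\theta,u,\sigma)$ admissible for \eqref{RP} is the limit of a sequence admissible for \eqref{P}.
\item If a minimizing sequence of \eqref{P} converges to $(\theta,u,\sigma)$, then \eqref{RP} has a solution $(\hat\theta,\hat\nu)$ with state $u$, flux $\sigma$, and $\into\hat\theta\,dx=\into\theta\,dx$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThNon}
Assume $p>4$ or $1<p<4/3$. For every $\Om$ there exist $\alpha,\beta,\kappa_1,\kappa_2$, $f\in W^{-1,\infty}(\Om)$ and $\bar u\in W^{1,\infty}_0(\Om)$ such that, with $J=\into|u-\bar u|^pdx$, the infimum of \eqref{P} is zero, while no design admissible for \eqref{RP} has zero cost. The characterization in Theorem \ref{ThLim} also fails for these data.
\end{theorem}

The proofs use other descriptions of $K_\theta(\xi)$. We call two triples $(\theta',\xi',\eta')$ and $(\theta'',\xi'',\eta'')$ \emph{compatible} if
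$$(\xi'-\xi'')\cdot(\eta'-\eta'')=0 .$$
In this case, for all $\xi_0,\eta_0\in\R^N$, the function $(\xi-\xi_0)\cdot(\eta-\eta_0)$ is affine on the segment joining them. Let $\cR$ be the smallest set which contains the pure states $(1,\xi,a_1(\xi))$ and $(0,\xi,a_2(\xi))$, $\xi\in\R^N$, and contains the segment between any two of its compatible elements. This is the set of laminates of finite rank. By \eqref{lam} it contains $(\theta,\xi,a_{\theta,\nu}(\xi))$. Finally, for $i=1,2$, we set
$$M_i(\xi_0,\eta_0)=\min_{\zeta\in\R^N}\ (\zeta-\xi_0)\cdot\big(a_i(\zeta)-\eta_0\big).$$
By coercivity, $M_i$ is finite and continuous. Note that $\xi_0\cdot\eta_0-M_i$ is the Fitzpatrick function of $a_i$ \cite{Fit}.

\begin{prop}\label{PrEq}
Assume \eqref{range}. For $\theta\in[0,1]$ and $\xi,\eta\in\R^N$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\eta\in K_\theta(\xi)$.
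\item There exist $0\le\theta^-\le\theta\le\theta^+\le1$ and unit vectors $\nu^\pm$ with $\eta=a_{\theta^-,\nu^-}(\xi)=a_{\theta^+,\nu^+}(\xi)$.
\item $(\theta,\xi,\eta)\in\cR$.
\item For all $\xi_0,\eta_0\in\R^N$,
\begin{equation}\label{bound}
(\xi-\xi_0)\cdot(\eta-\eta_0)\ge\theta M_1(\xi_0,\eta_0)+(1-\theta)M_2(\xi_0,\eta_0).
\end{equation}
\end{enumerate}
Moreover, $\partial K_\theta(\xi)=\{a_{\theta,\nu}(\xi):|\nu|=1\}$.
\end{prop}

\section{Optimality of the simple laminates}

This section contains the proof of Proposition \ref{PrEq}. For each simple laminate we shall find one pair $(\xi_0,\eta_0)$ such that $\xi_1$ and $\xi_2$ are global minimizers in the definitions of $M_1$ and $M_2$. We need two lemmas. In both of them $v,w\in\R^N$ are orthonormal, $x,y\in\R$, and
\begin{equation}\label{defH}
\xi_0=xv+yw,\qquad \eta_0=(p-nx)v-yw,\qquad H(\zeta)=(\zeta-\xi_0)\cdot\big(a(\zeta)-\eta_0\big).
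\end{equation}
This form of $(\xi_0,\eta_0)$ says that $v$ is a critical point of $H$.

\begin{lemma}\label{LeDisc}
Let $2<p\le4$ and $B=n-qx$. If
\begin{equation}\label{disc}
B\ge0,\qquad q^2(x^2+y^2)\le p(q+2B),
\end{equation}
then $H(\zeta)\ge H(v)$ for every $\zeta\in\R^N$.
\end{lemma}

\begin{proof}
Since $\xi_0+\eta_0=(1+B)v$, we have
$$H(\zeta)-H(v)=|\zeta|^p+B-\zeta\cdot\big(\eta_0+|\zeta|^q\xi_0\big).$$
We may assume $\zeta\neq0$. Put $\rho=|\zeta|^q$ and $\mu=2/q$, so that $\mu\ge1$. It is enough to show $|\eta_0+\rho\xi_0|\le|\zeta|^{p-1}+B/|\zeta|$, that is,
$$E(\rho):=\rho^{\mu+2}+2B\rho+B^2\rho^{-\mu}-|\eta_0+\rho\xi_0|^2\ge0 .$$
By Taylor's formula, $\rho^{\mu+1}=1+(\mu+1)(\rho-1)+(\rho-1)^2\Psi(\rho)$, where
$$\Psi(\rho)=\mu(\mu+1)\int_0^1(1-t)\big(1+t(\rho-1)\big)^{\mu-1}dt .$$
Using this at $\rho$ and at $1/\rho$, and multiplying by $\rho$, we obtain
\begin{align*}
\rho^{\mu+2}&=1+(\mu+2)(\rho-1)+(\rho-1)^2\big(\mu+1+\rho\Psi(\rho)\big),\\
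\rho^{-\mu}&=1-\mu(\rho-1)+(\rho-1)^2\rho^{-1}\Psi(1/\rho).
\end{align*}
We also have $2x=\mu+2-\mu B$ and
$$|\eta_0+\rho\xi_0|^2=(1+B)^2+2x(1+B)(\rho-1)+(x^2+y^2)(\rho-1)^2 .$$
The terms of order zero and one in $\rho-1$ cancel, and we are left with
$$E(\rho)=(\rho-1)^2\Big(\mu+1+\rho\Psi(\rho)+B^2\rho^{-1}\Psi(1/\rho)-x^2-y^2\Big).$$
Now $(1+t(\rho-1))(1+t(\rho^{-1}-1))\ge1$ for $t\in[0,1]$. Because $\mu\ge1$, the Cauchy--Schwarz inequality gives $\Psi(\rho)\Psi(1/\rho)\ge\Psi(1)^2$. Therefore
$$\mu+1+\rho\Psi(\rho)+B^2\rho^{-1}\Psi(1/\rho)\ge\mu+1+2B\Psi(1)=(\mu+1)(1+\mu B)=\frac{p(q+2B)}{q^2},$$
and \eqref{disc} implies $E(\rho)\ge0$.
\end{proof}

\begin{lemma}\label{LeKey}
Assume \eqref{range}. Let $c_i^2+s_i^2=1$, $i=1,2$, with $P:=c_1s_1c_2s_2\ge0$, and set $D=n-q^2P$. Then $D>0$, and for
\begin{equation}\label{xy}
x=\frac pD\,(c_1^2-qP),\qquad y=\pm\frac pD\,c_1s_1(1+qs_2^2),
\end{equation}
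we have $H(\zeta)\ge H(v)$ for every $\zeta\in\R^N$.
\end{lemma}

\begin{proof}
From \eqref{range} we get $D\ge n-q^2/4>0$. If $p=2$, then $H$ is a convex quadratic function with critical point $v$, and the result is clear.

Suppose $2<p\le4$. We check \eqref{disc}. Define
$$m_i=1+qs_i^2,\qquad R_i=q^2c_i^2s_i^2=pm_i-m_i^2-n,\qquad \Delta=q^2P=\sqrt{R_1R_2}.$$
Then $D=n-\Delta$ and
$$qx=p\Big(1-\frac{m_1}D\Big),\qquad q^2y^2=\frac{p^2R_1m_2^2}{D^2},\qquad B=\frac{pm_1}{D}-1 .$$
As $D<p$ and $m_1\ge1$, we have $B>0$. The second condition in \eqref{disc} becomes
$$T:=\frac4pD^2-4m_1D+m_1^2+R_1m_2^2\le0 .$$
Put $z=m_1-2n/p$. Comparing the coefficients of the powers of $m_1$ shows that
$$\frac4pn^2-4nm_1+m_1^2+n^2R_1=-pqz^2-n^2(4-p)\Big(m_1-\frac np\Big).$$
Substituting $D=n-\Delta$ in $T$, we then find
$$T=-pqz^2+4z\Delta-n^2(4-p)\Big(m_1-\frac np\Big)+R_1\Big(\frac4pR_2+m_2^2-n^2\Big).$$
The third term is nonpositive, because $p\le4$ and $m_1\ge1$. The sum of the first two is at most $4R_1R_2/(pq)$. Since $n-m_2=qc_2^2$, it follows that
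$$T\le R_1\Big(\frac{4n}{pq}R_2-(n-m_2)(n+m_2)\Big)=qc_2^2R_1\Big(\frac{4n}ps_2^2-n-m_2\Big)\le0,$$
where we used $n+m_2\ge p\ge4n/p$. Lemma \ref{LeDisc} concludes this case.

Suppose finally $4/3\le p<2$, so that $2<p'\le4$. In the variable $\zeta'=a(\zeta)$,
$$H=(\zeta'-\eta_0)\cdot\big(|\zeta'|^{p'-2}\zeta'-\xi_0\big).$$
This has the form \eqref{defH} for the exponent $p'$, with $(x',y')=(p-nx,-y)$, because $p'-(p'-1)x'=x$. Let $q'=p'-2=-q/n$ and $D'=p'-1-q'^2P=D/n^2$. Then
$$x'=\frac pD(ns_1^2+qP)=\frac{p'}{D'}(s_1^2-q'P),\qquad y'=\mp\frac{p'}{D'}\,s_1c_1(1+q'c_2^2).$$
These are the formulas \eqref{xy} for $p'$, with $c_i$ and $s_i$ exchanged. By the previous case, the minimum is attained at $\zeta'=v$, that is, at $\zeta=v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrEq}]
Two triples with the same $\xi$ and $\eta$ are compatible, so (ii) implies (iii). The pure states satisfy \eqref{bound}, and both sides of \eqref{bound} are affine between compatible triples, so (iii) implies (iv). Condition (iv) is convex in $\eta$ and holds for the simple laminates, so (i) implies (iv). It remains to deduce (i) and (ii) from (iv), and to identify the boundary.

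If $\xi=0$, take $\eta_0=0$ and $\xi_0=s\eta$ with $s>0$. By Young's inequality, \eqref{bound} gives $s|\eta|^2\le Cs^p|\eta|^p$. Letting $s\to0$ we get $\eta=0$, and there is nothing more to prove. From now on $\xi\ne0$, and $\Pi$ is an oriented plane containing $\xi$ and $\eta$. We denote by $\perp$ the rotation by $\pi/2$ in $\Pi$.

\emph{Step 1: a supporting hyperplane at each laminate.}
Let $t\in\Pi$ be a unit vector and $\nu=t^\perp$. With the notation of \eqref{lam}, write $v_i=\xi_i/|\xi_i|=c_it+s_i\nu$. The numbers
$$\tau=|\xi_i|c_i,\qquad j=|\eta_i|s_i$$
do not depend on $i$. In particular $P=c_1s_1c_2s_2\ge0$. With $D$ as in Lemma \ref{LeKey} and $e=(c_1c_2-s_1s_2)t+(s_1c_2+c_1s_2)\nu$, we define
\begin{equation}\label{z0}
\xi_0=\frac{p\tau}D\big(t-qs_1s_2\,e\big),\qquad \eta_0=\frac{pj}D\big(n\nu-qc_1c_2\,e^\perp\big).
\end{equation}
For $\{i,l\}=\{1,2\}$ we have
$$t=c_iv_i-s_iv_i^\perp,\qquad \nu=s_iv_i+c_iv_i^\perp,\qquad e=c_lv_i+s_lv_i^\perp .$$
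Inserting this in \eqref{z0} gives
$$\xi_0=|\xi_i|\big(x_iv_i+y_iv_i^\perp\big),\qquad \eta_0=|\eta_i|\big((p-nx_i)v_i-y_iv_i^\perp\big),$$
where
\begin{equation}\label{xyi}
x_i=\frac pD(c_i^2-qP),\qquad y_i=-\frac pDc_is_i(1+qs_l^2).
\end{equation}
Since $a_i(|\xi_i|\zeta)=|\eta_i|a(\zeta)$, Lemma \ref{LeKey} shows that
$$M_i(\xi_0,\eta_0)=(\xi_i-\xi_0)\cdot(\eta_i-\eta_0),\qquad i=1,2 .$$
The two layers are compatible, so the right-hand side of \eqref{bound} equals $(\xi-\xi_0)\cdot(a_{\theta,\nu}(\xi)-\eta_0)$. Hence every $\eta'\in\R^N$ for which $(\theta,\xi,\eta')$ satisfies (iv) obeys
\begin{equation}\label{supp}
\mathcal N\cdot\big(a_{\theta,\nu}(\xi)-\eta'\big)\ge0,\qquad\hbox{where }\ \mathcal N=\xi_0-\xi .
\end{equation}

\emph{Step 2: the winding number of $\mathcal N$.}
We rotate $(t,\nu)$ so that $\xi=|\xi|(\cos\varphi\,t+\sin\varphi\,\nu)$, with $0\le\varphi\le\pi$. Then $\mathcal N$ is a continuous function of $\varphi$. By \eqref{z0}, it equals $\xi/n$ for $\varphi=0$ and $\varphi=\pi$, and it equals $-\xi$ for $\varphi=\pi/2$. Moreover,
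$$\xi^\perp\cdot\mathcal N=\xi^\perp\cdot\xi_0=\theta|\xi_1|^2y_1+(1-\theta)|\xi_2|^2y_2 .$$
By \eqref{xyi}, this is negative for $0<\varphi<\pi/2$ and positive for $\pi/2<\varphi<\pi$. Thus $\mathcal N$ is a loop in $\Pi\setminus\{0\}$ with winding number $-1$.

\emph{Step 3: conclusion.}
For $\theta'\in[0,1]$, the map $\varphi\mapsto a_{\theta',\nu}(\xi)$ is a loop $\Gamma_{\theta'}$ in $\Pi$, because $a_{\theta',-\nu}=a_{\theta',\nu}$. It depends continuously on $\theta'$, and it is constant for $\theta'=0$ and $\theta'=1$. If $\eta$ lies on $\Gamma_\theta$, then (i) and (ii) hold.

Otherwise, by \eqref{supp}, the linear homotopy between $\Gamma_\theta-\eta$ and $\mathcal N$ never vanishes, so $\Gamma_\theta$ winds around $\eta$. Then $\eta$ belongs to the convex hull of $\Gamma_\theta$, which is (i). Also, $\Gamma_{\theta'}$ must pass through $\eta$ for some $\theta'\in[0,\theta]$ and for some $\theta'\in[\theta,1]$, which is (ii).

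In this second case $\Gamma_\theta$ also winds around the points of $\Pi$ close to $\eta$. Since $K_\theta(\xi)$ is invariant under the orthogonal maps which fix $\xi$, the point $\eta$ is interior to $K_\theta(\xi)$. Conversely, \eqref{supp}, applied in a plane containing $\xi$ and $\nu$, shows that each $a_{\theta,\nu}(\xi)$ is a boundary point.
\end{proof}

\section{Weak limits and existence for the relaxed problem}

We first show that the laminates of finite rank are attainable. This part is classical and holds for every exponent. We include the proof because the operator is degenerate.

\begin{prop}\label{PrAtt}
Let $1<p<\infty$ and $(\theta,u,\sigma)\in L^\infty(\Om;[0,1])\times W^{1,p}_0(\Om)\times L^{p'}(\Om)^N$. Assume that $-\dv\sigma=f$ and $(\theta,\nabla u,\sigma)\in\cR$ a.e. in $\Om$. Then there exist sets $\om_k$ with $|\om_k|=\into\theta\,dx$ such that \eqref{conv} holds.
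\end{prop}

\begin{lemma}\label{LeLoc}
Let $(\theta,\xi,\eta)\in\cR$. For every bounded open set $U$ and every $\delta>0$ there exist a measurable set $\om\subset U$ and functions $\phi\in W^{1,\infty}(U)$, $\psi\in L^\infty(U)^N$ with compact support, such that $\dv\psi=0$ and
\begin{equation}\label{loc}
\big||\om|-\theta|U|\big|+\int_U\big|\eta+\psi-a_\om(\xi+\nabla\phi)\big|^{p'}dx\le\delta|U| .
\end{equation}
\end{lemma}

\begin{proof}
The pure states have this property. So it suffices to show that it passes from two compatible triples $w'=(\theta',\xi',\eta')$, $w''=(\theta'',\xi'',\eta'')$ to $(\theta,\xi,\eta)=\lambda w'+(1-\lambda)w''$, $0<\lambda<1$.

Put $d=\eta'-\eta''$. As $N\ge2$, there is a unit vector $\nu$ with $\xi'-\xi''=s\nu$ and $d\cdot\nu=0$. Let $G$ be the $1$-periodic Lipschitz function with $G(0)=0$, $G'=1-\lambda$ in $(0,\lambda)$ and $G'=-\lambda$ in $(\lambda,1)$. Take an open set $V\Subset U$ and $\zeta\in C^\infty_c(U;[0,1])$ equal to one in $V$, and define
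$$\rho=\ep\zeta\,G\Big(\frac{x\cdot\nu}\ep\Big),\qquad \phi_0=s\rho,\qquad \psi_0=(\nu\cdot\nabla\rho)d-(d\cdot\nabla\rho)\nu .$$
Then $\dv\psi_0=0$, and $|\nabla\rho|\le2$ for small $\ep$. Up to a null set, $V$ is the union of two disjoint open sets $U',U''$ in which $(\xi+\nabla\phi_0,\eta+\psi_0)$ equals $(\xi',\eta')$ and $(\xi'',\eta'')$ respectively. Moreover $|U'|\to\lambda|V|$ as $\ep\to0$.

We apply the property to $w'$ in $U'$ and to $w''$ in $U''$, with $\delta/2$. We add the resulting functions to $\phi_0$ and $\psi_0$, and take the union of the two resulting sets. This gives \eqref{loc} if first $|U\setminus V|$ and then $\ep$ are small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrAtt}]
By strict monotonicity, the elements of $\cR$ with $\theta=0$ or $\theta=1$ are pure states. We may therefore assume $0<\into\theta\,dx<|\Om|$.

We approximate $(\theta,\nabla u,\sigma)$ in $L^1\times L^p\times L^{p'}$ by simple functions with values in $\cR$, and then the level sets of these functions by unions of cubes. This gives a strongly convergent sequence $(\theta^k,\xi^k,\eta^k)$, equal to a constant element of $\cR$ in each of finitely many disjoint open cubes $Q\subset\Om$ of diameter less than $1/k$, and equal to zero elsewhere. Applying Lemma \ref{LeLoc} with $\delta=1/k$ in each cube, we get $\om_k$, $\phi_k$, $\psi_k$.

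In each cube, $\nabla\phi_k$, $\psi_k$ and $\psi_k\cdot\nabla\phi_k$ have zero mean. Hence
$$\alpha\int_Q|\xi^k+\nabla\phi_k|^pdx\le\xi^k\cdot\eta^k\,|Q|+|Q|^{1/p'}\|\xi^k+\nabla\phi_k\|_{L^p(Q)} .$$
By Young's inequality and summation, $\nabla\phi_k$ is bounded in $L^p(\Om)^N$. By \eqref{loc}, $\psi_k$ is then bounded in $L^{p'}(\Om)^N$. Since the cubes shrink, both sequences converge weakly to zero, and $\chi_{\om_k}\stackrel*\rightharpoonup\theta$.

Set $v_k=u+\phi_k$ and $\tau_k=\sigma+\psi_k$. The map $a$ is uniformly continuous from bounded subsets of $L^p$ into $L^{p'}$, so
\begin{equation}\label{res}
-\dv\tau_k=f,\qquad \tau_k-a_{\om_k}(\nabla v_k)\to0\ \hbox{ in }L^{p'}(\Om)^N .
\end{equation}
For $M$ large and fixed, Chebyshev's inequality shows that both $\om_k$ and $\Om\setminus\om_k$ meet $\{|\nabla v_k|\le M\}$ in sets whose measures stay away from zero. Changing $\om_k$ there, in a set of measure tending to zero, we obtain $|\om_k|=\into\theta\,dx$ and keep \eqref{res}.

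Let $u_k$, $\sigma_k$ be the state and the flux of $\om_k$. They are bounded, and by \eqref{res}
$$\into\big(a_{\om_k}(\nabla u_k)-a_{\om_k}(\nabla v_k)\big)\cdot\nabla(u_k-v_k)\,dx=\into\big(\tau_k-a_{\om_k}(\nabla v_k)\big)\cdot\nabla(u_k-v_k)\,dx\to0 .$$
The inequality $(a(\xi)-a(\zeta))\cdot(\xi-\zeta)\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$ now gives $u_k-v_k\to0$ in $W^{1,p}_0(\Om)$. Then $\sigma_k-\tau_k\to0$ in $L^{p'}(\Om)^N$, and \eqref{conv} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLim}]
Condition \eqref{incl} is sufficient by Propositions \ref{PrEq} and \ref{PrAtt}. Conversely, assume \eqref{conv}. Then $-\dv\sigma=f$. By Rellich's theorem, for $\varphi\in C^\infty_c(\Om)$,
$$\into\varphi\,\sigma_k\cdot\nabla u_k\,dx=\langle f,\varphi u_k\rangle-\into u_k\,\sigma_k\cdot\nabla\varphi\,dx\ \to\ \into\varphi\,\sigma\cdot\nabla u\,dx .$$
We can thus pass to the limit, in the sense of distributions, in the inequality
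$$(\nabla u_k-\xi_0)\cdot(\sigma_k-\eta_0)\ge\chi_{\om_k}M_1(\xi_0,\eta_0)+(1-\chi_{\om_k})M_2(\xi_0,\eta_0).$$
We do so for a countable dense set of pairs $(\xi_0,\eta_0)$ and use the continuity of $M_i$. It follows that $(\theta,\nabla u,\sigma)$ satisfies condition (iv) of Proposition \ref{PrEq} a.e. in $\Om$, which proves \eqref{incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRel}]
Statement (2) follows from Proposition \ref{PrAtt}. It implies that every design admissible for \eqref{RP} costs at least the infimum $I$ of \eqref{P}.

Let now a minimizing sequence converge to $(\theta,u,\sigma)$. Then $J(\theta,u,\sigma)=I$ and $\kappa_1\le\into\theta\,dx\le\kappa_2$. By Theorem \ref{ThLim} and Proposition \ref{PrEq}, for a.e. $x$ the compact set
$$\big\{(\theta',\nu)\in[0,1]\times S^{N-1}:\ a_{\theta',\nu}(\nabla u(x))=\sigma(x)\big\}$$
is not empty. Its first and last elements $(\theta^-,\nu^-)$ and $(\theta^+,\nu^+)$ for the lexicographic order are measurable functions of $x$, and $\theta^-\le\theta\le\theta^+$. Write $\theta=\theta^-+\lambda(\theta^+-\theta^-)$, with $\lambda\in L^\infty(\Om;[0,1])$.

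Lyapunov's convexity theorem states that for $h\in L^1(\Om)^2$ there is a measurable set $E$ with $\int_Eh\,dx=\into\lambda h\,dx$. We apply it to $h=(\theta^+-\theta^-)(1,g(x,u))$, and define $(\hat\theta,\hat\nu)$ as $(\theta^+,\nu^+)$ in $E$ and $(\theta^-,\nu^-)$ in $\Om\setminus E$. This design has state $u$ and flux $\sigma$. It satisfies $\into\hat\theta\,dx=\into\theta\,dx$ and $J(\hat\theta,u,\sigma)=I$. This proves (1) and (3).
\end{proof}

\section{Non-existence of optimal simple laminates for the other exponents}

Theorem \ref{ThNon} comes from comparing the components of the flux orthogonal to the gradient. We denote by $e_1,e_2$ the first two vectors of the canonical basis, and by $\pi$ the orthogonal projection onto the hyperplane $\{x_1=0\}$.

\begin{lemma}\label{LeTwo}
Assume $p>4$ or $1<p<4/3$. There exist $\alpha<\beta$, a triple $(\bar\theta,e_1,\bar\eta_1e_1+\bar\eta_2e_2)\in\cR$ with $0<\bar\theta<1$, and an affine function $\mathcal L$ such that
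\begin{equation}\label{sep}
|\pi a_{\theta,\nu}(e_1)|\le\mathcal L(\theta)\quad\forall\,\theta\in[0,1],\ \forall\,\nu\in S^{N-1},\qquad\qquad \mathcal L(\bar\theta)<\bar\eta_2 .
\end{equation}
The function $\mathcal L$ is increasing if $p>4$, and decreasing if $p<4/3$.
\end{lemma}

\begin{proof}
We use thin layers with high contrast. For $0<\ep<1$ and $0\le l\le1/\ep$, we take
\begin{align*}
&\hbox{Case A }(p>4): &&\alpha=\ep^{n},\quad\beta=1,\quad\theta=\ep l,\\
&\hbox{Case B }(p<4/3): &&\alpha=1,\quad\beta=1/\ep,\quad\theta=1-\ep l,
\end{align*}
and we write $b^\ep_{l,\nu}=a_{\theta,\nu}$. In both cases $l=0$ gives the pure law $a$.

\emph{Step 1: the limit laws.}
In Case A we put $r=\ep s$ in \eqref{lam}. Then $r$ is the zero of the increasing function $\big(a(\ep\xi+(1-\ep l)r\nu)-a(\xi-lr\nu)\big)\cdot\nu$. In Case B, $s$ is the zero of $\big(\ep a(\xi+\ep ls\nu)-a(\xi-(1-\ep l)s\nu)\big)\cdot\nu$. Both functions remain strictly increasing and onto for $\ep=0$. So $b^\ep_{l,\nu}(\xi)$ extends to $\ep=0$, continuously in all the variables, with
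\begin{align*}
&\hbox{A:}\quad b^0_{l,\nu}(\xi)=a(\xi-lr\nu),\quad\hbox{where }\ |r|^qr=a(\xi-lr\nu)\cdot\nu,\\
&\hbox{B:}\quad b^0_{l,\nu}(\xi)=a(\xi)+l\,a\big(\xi-(\xi\cdot\nu)\nu\big).
\end{align*}
Let $h^\ep(l)=\max_\nu|\pi b^\ep_{l,\nu}(e_1)|$. By symmetry, it is enough to consider the normals $\nu_\gamma=\cos\gamma\,e_1-\sin\gamma\,e_2$, $0\le\gamma\le\pi/2$. For them and $\ep>0$, \eqref{means} gives $\pi b^\ep_{l,\nu_\gamma}(e_1)=(\lambda^+-\lambda^-)\sin\gamma\cos\gamma\,e_2$. Therefore, for $\ep\ge0$,
$$h^\ep(l)=\max_{0\le\gamma\le\pi/2}b^\ep_{l,\nu_\gamma}(e_1)\cdot e_2 .$$
From now on we work in the plane spanned by $e_1$ and $e_2$. Define
$$\hbox{A:}\quad\varpi(\gamma)=\cos^{1/n}\gamma\,\sin\gamma,\qquad\qquad\hbox{B:}\quad\varpi(\gamma)=\sin^n\gamma\,\cos\gamma .$$
In both cases $\varpi$ attains its maximum $h_1>0$ only at $\gamma_*=\arctan\sqrt n$.

We also have, uniformly in $\ep$,
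\begin{equation}\label{tail}
\hbox{A:}\quad h^\ep(l)\le1,\qquad\qquad\hbox{B:}\quad h^\ep(l)\le(1+l)h_1 .
\end{equation}
Indeed, in Case A we have $|\eta_i|^{p'}\le\xi_i\cdot\eta_i$. By convexity and compatibility, the mean flux satisfies $|\eta|^{p'}\le e_1\cdot\eta$, so $|\eta|\le1$. In Case B we have $q<0$ and $|\xi_i|\ge\sin\gamma$, so $\lambda^+\le(1+l)\sin^q\gamma$.

\emph{Step 2: a laminate of rank two.}
By the implicit function theorem, $b^0_{l,\nu}(\xi)$ is smooth near $(l,\nu,\xi)=(0,\nu_{\gamma_*},e_1)$. Thus
\begin{equation}\label{exp}
b^0_{l,\nu}(\xi)=a(\xi)+lF+l^2G+O(l^3).
\end{equation}
Let $A=Da(\xi)$. In Case A, $F=-r_0A\nu$, with $r_0=(a(\xi)\cdot\nu)^{1/n}$. In Case B, $F=(\xi\cdot t)^nt$, with $t=\sin\gamma\,e_1+\cos\gamma\,e_2$ if $\nu=\nu_\gamma$. In both cases $F$ is a gradient in $\xi$, and $F\cdot e_2=\varpi(\gamma)$ at $\xi=e_1$. For a unit vector $m$, put
$$\Lambda_m(\xi)=\frac{(F\cdot m)^2}{Am\cdot m}.$$
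Then $G=\frac12\nabla\Lambda_\nu$. In Case B both sides vanish. In Case A, $r=r_0-\frac lnr_0^{2-n}A\nu\cdot\nu+O(l^2)$, and both sides equal $\frac1nr_0^{2-n}(A\nu\cdot\nu)A\nu+\frac12r_0^2D^2a[\nu,\nu]$.

Fix $\nu=\nu_{\gamma_*}$, $m=\nu_{\gamma'}$ and $\ell>0$. We laminate the law $b^\ep_{2\ell,\nu}$ with the pure law $a$, in equal proportions and with normal $m$. That is, we set
\begin{equation}\label{rank2}
\eta^\ep=\tfrac12\big(b^\ep_{2\ell,\nu}(e_1+sm)+a(e_1-sm)\big),\qquad\big(b^\ep_{2\ell,\nu}(e_1+sm)-a(e_1-sm)\big)\cdot m=0 .
\end{equation}
By monotonicity, the second equation determines $s$, and $\eta^\ep$ is continuous at $\ep=0$. For $0<2\ep\ell\le1$ we have $(\bar\theta,e_1,\eta^\ep)\in\cR$, where $\bar\theta$ is the proportion corresponding to $l=\ell$.

For $\ep=0$, \eqref{exp} gives $s=-\ell\,(F\cdot m)/(Am\cdot m)+O(\ell^2)$. Since $DF$ and $D^2a$ are symmetric,
\begin{align}
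\eta^0&=e_1+\ell F+2\ell^2G+\ell s\,DF\,m+\tfrac12s^2D^2a[m,m]+O(\ell^3)\notag\\
&=e_1+\ell F+\ell^2G+\tfrac12\ell^2\,\nabla(\Lambda_\nu-\Lambda_m)+O(\ell^3),\label{eta0}
\end{align}
where all the coefficients are evaluated at $\xi=e_1$.

For $\xi=\cos\psi\,e_1+\sin\psi\,e_2$, the matrix $A=I+q\,\xi\otimes\xi$ has determinant $n$ in the plane. Hence $\Lambda_\nu-\Lambda_m$ equals
$$\hbox{A:}\quad\frac{n\sin^2(\gamma_*-\gamma')\cos^{2/n}(\psi+\gamma_*)}{1+q\cos^2(\psi+\gamma')},\qquad\qquad\hbox{B:}\quad-\frac{\sin^2(\gamma_*-\gamma')\sin^{2n}(\psi+\gamma_*)}{1+q\cos^2(\psi+\gamma')}.$$
For $\gamma'\ne\gamma_*$, consider the logarithmic derivatives of these functions at $\psi=0$. As $\gamma'\to\gamma_*$, they tend to
$$\hbox{A:}\quad-\frac2{\sqrt n}+\frac q{\sqrt n}=\frac{p-4}{\sqrt n}>0,\qquad\qquad\hbox{B:}\quad2\sqrt n+\frac q{\sqrt n}=\frac{3p-4}{\sqrt n}<0 .$$
So in both cases we can fix $\gamma'\neq\gamma_*$ such that $\delta_0:=\frac12\partial_2(\Lambda_\nu-\Lambda_m)(e_1)>0$. With $h_2=G(e_1)\cdot e_2$, formula \eqref{eta0} yields
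\begin{equation}\label{gain}
\eta^0\cdot e_2=h_1\ell+(h_2+\delta_0)\ell^2+O(\ell^3).
\end{equation}

\emph{Step 3: separation in the limit.}
We claim that, for $\ell$ small, there is an affine function $L$ with
\begin{equation}\label{sep0}
h^0<L\ \hbox{ in }[0,\infty),\qquad L(\ell)<\eta^0\cdot e_2,
\end{equation}
whose slope is positive in Case A and larger than $h_1$ in Case B.

In Case B we have $h^0(l)=h_1l$ and $h_2=0$. By \eqref{gain}, we can take $L(l)=(h_1+\delta)l+\delta$ with $\delta>0$ small.

In Case A, $\Lambda_\nu=\cos^{2/n}(\psi+\gamma_*)\big(1+q\cos^2(\psi+\gamma_*)\big)$ on the unit circle, so $h_2<0$. For the normal $\nu_\gamma$, the vector $\zeta=e_1-lr\nu_\gamma$ satisfies $\zeta\cdot\nu_\gamma+lr=\cos\gamma$ and $|r|^qr=|\zeta|^q\zeta\cdot\nu_\gamma$. Thus $r\ge0$, $|\zeta|\le1$ and $r^n\le\cos\gamma$, with $|\zeta|<1$ if $lr>0$. Consequently
\begin{equation}\label{glob}
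b^0_{l,\nu_\gamma}(e_1)\cdot e_2=|\zeta|^q\,lr\sin\gamma\le|\zeta|^q\,l\,\varpi(\gamma),
\end{equation}
and $h^0(l)<h_1l$ for every $l>0$. Together with \eqref{tail} and the continuity of $h^0$, this gives
\begin{equation}\label{far}
\sup_{l\ge l_0}h^0(l)/l<h_1,\qquad\forall\,l_0>0 .
\end{equation}
By \eqref{exp}, $h^0(l)\ge h_1l+O(l^2)$. So \eqref{glob} shows that the maximizing angles tend to $\gamma_*$ as $l\to0$. Using \eqref{exp} at these angles, we get $h^0(l)\le h_1l+h_2l^2+o(l^2)$.

Fix $h_2<c<\min\{0,h_2+\delta_0\}$, and $l_0>0$ such that $h^0(l)\le h_1l+cl^2$ in $[0,l_0]$. The tangent to this concave parabola at $\ell$ is
$$L_0(l)=(h_1+2c\ell)\,l-c\ell^2 .$$
It is above $h^0$ in $[0,l_0]$. If $\ell$ is small, it has positive slope, it is above $h^0$ in $[l_0,\infty)$ by \eqref{far}, and $L_0(\ell)<\eta^0\cdot e_2$ by \eqref{gain}. Adding a small positive constant to $L_0$ proves the claim.

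\emph{Step 4: finite contrast.}
By \eqref{tail} and the condition on the slope, there is $l_1$, independent of $\ep$, such that $h^\ep(l)\le L(l)$ for $l_1\le l\le1/\ep$. Moreover, $h^\ep\to h^0$ uniformly in $[0,l_1]$, and $\eta^\ep\to\eta^0$. By \eqref{sep0}, for small $\ep>0$ we have $h^\ep\le L$ in $[0,1/\ep]$ and $L(\ell)<\eta^\ep\cdot e_2$. This is \eqref{sep}, with $\bar\eta_i=\eta^\ep\cdot e_i$, and with $\mathcal L(\theta)=L(\theta/\ep)$ in Case A and $\mathcal L(\theta)=L((1-\theta)/\ep)$ in Case B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThNon}]
Take the data given by Lemma \ref{LeTwo}. After a translation, we may assume that $\Om$ contains the ball $B(0,3R)$. Let $S=\{R<|x|<2R\}$.

Let $\bar u$ be the radial Lipschitz function which is constant in $B(0,R)$, vanishes outside $B(0,2R)$, and satisfies $\nabla\bar u=|x|^{1/n}E_1$ in $S$, where $E_1=-x/|x|$. Let
$$v=\zeta(|x|)\arccos(x_N/|x|),\qquad \zeta\in C^\infty_c(0,3R),\quad \zeta=1\ \hbox{ in }[R,2R].$$
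Then $v$ is Lipschitz with compact support. The vectors $E_1$ and $E_2=|x|\nabla v$ are orthonormal a.e. in $S$. We define
$$\bar\sigma=|x|\big(\bar\eta_1E_1+\bar\eta_2E_2\big)\chi_S,\qquad f=-\dv\bar\sigma .$$
We take $\theta_*=\bar\theta$ in $S$. Outside $S$ we take $\theta_*=0$ if $p>4$, and $\theta_*=1$ if $p<4/3$. The volume constraint is $[\kappa_1,\kappa_2]=[0,\into\theta_*dx]$ in the first case, and $[\kappa_1,\kappa_2]=[\into\theta_*dx,|\Om|]$ in the second.

The set $\cR$ is invariant under $(\theta,\xi,\eta)\mapsto(\theta,\lambda O\xi,\lambda^nO\eta)$ for $\lambda>0$ and $O$ orthogonal. Hence $(\theta_*,\nabla\bar u,\bar\sigma)\in\cR$ a.e. in $\Om$. By Proposition \ref{PrAtt}, $(\theta_*,\bar u,\bar\sigma)$ is the limit of an admissible sequence, and the infimum of \eqref{P} is zero. On the other hand, \eqref{sep} shows that $\bar\sigma\notin K_{\theta_*}(\nabla\bar u)$ a.e. in $S$. So the characterization in Theorem \ref{ThLim} fails.

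Suppose finally that a design $(\theta,\nu)$ admissible for \eqref{RP} has state $\bar u$. Its flux $\sigma$ vanishes a.e. outside $S$, and equals $|x|\,a_{\theta,\nu}(E_1)$ in $S$. We use $v$ as test function, and then \eqref{sep}, the volume constraint and the monotonicity of $\mathcal L$. This gives
$$\bar\eta_2|S|=\langle f,v\rangle=\int_Sa_{\theta,\nu}(E_1)\cdot E_2\,dx\le\int_S\mathcal L(\theta)\,dx\le\mathcal L(\bar\theta)|S|<\bar\eta_2|S|,$$
which is a contradiction.
\end{proof}

\section{Conclusion}

We have determined the exponents for which the Murat--Tartar theory of two-phase optimal design extends to the $p$-Laplacian. For $4/3\le p\le4$, the weak limits of designs are exactly the solutions of \eqref{incl}. Every problem \eqref{P} is then relaxed by \eqref{RP}, whose only controls are a proportion and a direction of lamination. For all the other exponents, simple laminates are not enough at high contrast, even for a least squares cost.

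We have not determined the set of weak limits when $p\notin[4/3,4]$. For those exponents, Section 4 still shows that the laminates of finite rank are attainable and that every limit satisfies \eqref{bound}. We do not know whether laminates of some bounded rank suffice.

\end{document}
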